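\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\a{\mathbf a}\def\b{\mathbf b}\def\c{\mathbf c}\def\e{\mathbf e}
\def\f{\mathbf f}\def\g{\mathbf g}\def\h{\mathbf h}\def\p{\mathbf p}
\def\q{\mathbf q}\def\u{\mathbf u}\def\v{\mathbf v}\def\w{\mathbf w}
\def\x{\mathbf x}\def\y{\mathbf y}\def\z{\mathbf z}\def\xs{\mathbf x^\star}
\def\A{\mathbf A}\def\B{\mathbf B}\def\C{\mathbf C}\def\F{\mathbf F}
\def\G{\mathbf G}\def\H{\mathbf H}\def\I{\mathbf I}\def\M{\mathbf M}
\def\N{\mathbf N}\def\U{\mathbf U}\def\X{\mathbf X}\def\Pb{\mathbf P}
\def\one{\mathbf 1}\def\ta{\tilde{\mathbf a}}\def\tA{\tilde{\mathbf A}}
\def\et{\boldsymbol\eta}\def\rh{\boldsymbol\rho}\def\Ga{\boldsymbol\Gamma}
\def\ga{\boldsymbol\gamma}\def\Si{\boldsymbol\Sigma}\def\al{\boldsymbol\alpha}
\def\Qc{\mathcal Q}\def\Sc{\mathcal S}\def\Wc{\mathcal W}
\def\Jc{\mathcal J}\def\Tc{\mathcal T}\def\Ic{\mathcal I}
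\def\R{\mathbb R}\def\Ex{\mathbb E}\def\Pr{\mathbb P}
\def\steps{\mathrm{steps}}
\newtheorem{defi}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Worst-Case Complexity of the Lasso Homotopy for Incoherent and Gaussian Dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of steps needed by the homotopy (LARS-Lasso) method to recover a $k$-sparse vector from noiseless observations. It is known that $k$ steps suffice when the coherence satisfies $\mu<1/(2k-1)$, whereas the classical exponential example is badly conditioned. We show that good conditioning does not yield a polynomial bound. Exponentially many steps may be needed as soon as $\mu=(1+\epsilon)/(2k-1)$. Under a restricted isometry constant $\delta$, the logarithm of the worst-case number of steps is of order $\delta^2k$, up to logarithmic factors. Finally, with high probability, an $m\times n$ \emph{Gaussian} dictionary with $n$ polynomial in $m$ admits a vector with $\sqrt m\,\mathrm{polylog}(m)$ nonzero entries that requires superpolynomially many steps. This sparsity level is optimal up to the logarithmic factor.
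\end{abstract}

\section{Introduction}

Consider the recovery of a $k$-sparse vector $\xs$ from $\y=\A\xs$, where the columns of the dictionary $\A\in\R^{m\times n}$ are called atoms. A standard approach is Basis Pursuit \cite{CDS}, which selects the solution of $\A\x=\y$ with least $\ell_1$ norm. It corresponds to the limit $\lambda\to0$ of the Lasso \cite{Tib96},
\begin{align}
\min_\x\ \tfrac12\|\y-\A\x\|^2+\lambda\|\x\|_1. \label{eq:lasso}
\end{align}
The homotopy method \cite{OPT,LARS} follows the piecewise affine solution path of \eqref{eq:lasso} as $\lambda$ decreases. One step costs about as much as one iteration of Orthogonal Matching Pursuit (OMP). However, atoms may leave the support and come back, so the number of steps is not known in advance.

Two kinds of results are available on this number. On the one hand, Donoho and Tsaig \cite{DT} proved that it is at most $k$ when the coherence $\mu$ of the dictionary satisfies
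\begin{align}
\mu<\frac1{2k-1}. \label{eq:mu}
\end{align}
They also observed short paths far beyond \eqref{eq:mu} in experiments with random dictionaries. On the other hand, Mairal and Yu \cite{MY} constructed Lasso paths with exponentially many pieces. Exponential examples are also known for related methods \cite{GJM,DHR}.

The example of \cite{MY} is badly conditioned, and the path becomes polynomial if $\y$ is fixed and the dictionary is then randomly perturbed \cite{LS}. One could therefore expect a polynomial bound for the dictionaries of compressive sensing, for which Basis Pursuit recovers \emph{all} $k$-sparse vectors. To our knowledge, this question has remained open, both under the restricted isometry property and for Gaussian dictionaries.

In this paper, we answer it in the negative in both cases, and we locate the point where short paths cease to be guaranteed. For an $m\times n$ Gaussian dictionary with $n$ polynomial in $m$, this happens at
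\begin{align}
k\approx\sqrt m
\end{align}
up to logarithmic factors, although recovery itself remains guaranteed up to $k\approx m/\ln n$.

Our starting point is the analysis of OMP by Herzet, Soussen, Idier and Gribonval \cite{HSIG}. These authors suppose that part of the support has been selected and study the remaining atoms through their projections away from that part. They then activate the projected problem with an input made of a large and a small component. We use the same mechanism as a design tool: the partial support is chosen so that the projected problem has an exponentially long path.

\section{Notations}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The all-one vector is $\one$, and $s_+=\max(s,0)$. The atoms are denoted by $\a_j$. Given a set of indices $\Sc$, the corresponding columns of $\A$ form $\A_\Sc$, and $\G_\Sc=\A_\Sc^T\A_\Sc$. The projector onto the orthogonal complement of these columns is $\Pb_\Sc^\perp$. When they are linearly independent, we set
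\begin{align}
\A_\Sc^\dag=\G_\Sc^{-1}\A_\Sc^T,\qquad \et_\Sc=\A_\Sc\G_\Sc^{-1}\one,
\end{align}
so that $\A_\Sc^T\et_\Sc=\one$. For unit-norm atoms, the coherence is $\mu=\max_{i\ne j}|\langle\a_i,\a_j\rangle|$. The restricted isometry constant \cite{CT} of order $s$ is $\delta_s=\max_{|\Sc|\le s}\|\G_\Sc-\I\|$. A \emph{Gaussian dictionary} has independent $\mathcal N(0,1/m)$ entries. All constants hidden in $O(\cdot)$ are absolute.

\section{The Homotopy Method}

A vector $\x$ solves \eqref{eq:lasso} if and only if
\begin{align}
|\langle\a_j,\y-\A\x\rangle|\le\lambda\quad\forall j,\qquad
\langle\a_j,\y-\A\x\rangle=\lambda\,\mathrm{sign}(x_j)\quad\text{if }x_j\ne0. \label{eq:kkt}
\end{align}
All solutions share the same residual. Hence, the solution is unique when the atoms for which the first inequality is tight are linearly independent. For a Gaussian dictionary, it is almost surely unique for all $\y$ and all $\lambda>0$ \cite{Tib13}.

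Uniqueness holds in every situation considered below. The solution $\x(\lambda)$ is then continuous and piecewise affine, and it vanishes for $\lambda\ge\|\A^T\y\|_\infty$. Starting from this value, the homotopy method moves from one breakpoint to the next and updates the support. We thus define $\steps(\A,\y)$ as the number of breakpoints of $\lambda\mapsto\x(\lambda)$ in $(0,\infty)$. This quantity does not depend on the implementation.

\section{Context and Main Results}

We first recall the two results closest to ours. They are not used in the proofs.

\begin{theorem}[Donoho and Tsaig \cite{DT}]\label{th:DT}
If the atoms have unit norm and \eqref{eq:mu} holds, then the homotopy method recovers every $k$-sparse $\xs$ from $\A\xs$ in at most $k$ steps.
\end{theorem}

\begin{theorem}[Mairal and Yu \cite{MY}]\label{th:MY}
For every $n$, there exist $\A\in\R^{n\times n}$ and $\y$ whose Lasso path has $(3^n+1)/2$ affine pieces.
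\end{theorem}

Condition \eqref{eq:mu} cannot be relaxed as far as recovery is concerned \cite{CWX}. This does not tell what happens to the running time on dictionaries for which recovery still holds. Our first result shows that it can become exponential just beyond \eqref{eq:mu}.

\begin{theorem}[$\mu$-based lower bound]\label{th:coh}
Let $L\ge1$, $k\ge2L+3$ and
\begin{align}
\mu_0>\frac1{2k-4L-1}.
\end{align}
There exist an invertible $\A\in\R^{k\times k}$ with unit-norm atoms and coherence less than $\mu_0$, and $\xs\in\R^k$, such that $\steps(\A,\A\xs)\ge2^{L-1}$.
\end{theorem}

For fixed $\epsilon\in(0,1)$, a coherence of $(1+\epsilon)/(2k-1)$ thus allows $2^{\Omega(\epsilon k)}$ steps. Under the restricted isometry property, we obtain bounds in both directions.

\begin{theorem}[$\delta$-based bounds]\label{th:rip}
If $\delta_{3k}\le\delta\le1/4$, then every $k$-sparse $\xs$ satisfies
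\begin{align}
\steps(\A,\A\xs)\le2k\,(2n+1)^{2\lfloor4\delta^2k\rfloor}. \label{eq:upper}
\end{align}
Conversely, if $0<\delta<1$ and $\delta^2k\ge16$, there exist $\A\in\R^{k\times k}$ with unit-norm atoms and $\|\A^T\A-\I\|\le\delta$, and $\xs\in\R^k$, such that
\begin{align}
\steps(\A,\A\xs)\ge2^{\lfloor\delta^2k/16\rfloor-1}. \label{eq:lower}
\end{align}
\end{theorem}

The dictionaries behind these lower bounds are tuned with exponential precision. Our main result shows that a random dictionary already contains such a configuration.

\begin{theorem}[Gaussian dictionaries]\label{th:gauss}
Let $\A\in\R^{m\times n}$ be Gaussian with $n\ge m$, and let $D$ be a positive even integer such that $\ln n\le D\le m^{1/40}$. With probability $1-O(1/D)$, there exists $\xs$ with at most $2D^2\sqrt m$ nonzero entries such that
\begin{align}
\steps(\A,\A\xs)\ge2^{D/2-1}.
\end{align}
\end{theorem}

Recall that a Gaussian dictionary satisfies $\delta_{3k}=O(\sqrt{k\ln n/m})$ with probability tending to one, provided $k\ln n\le m$ \cite[Ch.~9]{FR}. For large $m$, the vector of Theorem~\ref{th:gauss} is therefore recovered by Basis Pursuit. For $n$ polynomial in $m$, Theorems~\ref{th:rip} and~\ref{th:gauss} give the following picture for the worst vector with at most $k$ nonzero entries, with probability tending to one:
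\begin{itemize}
\item at most $2k$ steps are needed if $k\le c_0\sqrt{m/\ln n}$, for an absolute constant $c_0>0$;
\item superpolynomially many steps are needed if $k/(\sqrt m\ln^2m)\to\infty$;
\item $2^{\Omega(m^{1/40})}$ steps are needed if $k\ge2m^{0.55}$, which includes the usual regime $k\approx m/\ln n$.
\end{itemize}

The proofs are organized as follows. Section~\ref{sec:suff} gives a condition on the projected dictionary which implies a long path. Section~\ref{sec:det} meets this condition with explicit Gram matrices, proving Theorem~\ref{th:coh} and \eqref{eq:lower}. Section~\ref{sec:gauss} meets it inside a Gaussian dictionary. The upper bound \eqref{eq:upper} is established in Section~\ref{sec:upper}.

\section{Sufficient Condition for a Long Path}\label{sec:suff}

We distinguish a set $\Wc$ of $D=2L$ atoms, which will repeatedly enter and leave the support. The atoms of a second set $\Qc$ will remain active, with positive coefficients. For $\Sc=\Wc\cup\Qc$ with $\A_\Sc$ of full column rank, let
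\begin{align}
\N_\Sc=(\G_\Sc^{-1})_{\Wc\times\Wc},\qquad \v_\Sc=(\G_\Sc^{-1}\one)_\Wc.
\end{align}
Block inversion relates these quantities to the projected dictionary of \cite{HSIG}:
\begin{align}
\N_\Sc=\M^{-1},\quad\v_\Sc=\M^{-1}\p,\qquad\text{where}\quad
\M=\A_\Wc^T\Pb_\Qc^\perp\A_\Wc,\quad\p=\one-\A_\Wc^T\et_\Qc. \label{eq:Mp}
\end{align}
Once $\Qc$ is active, $p_i$ is the rate at which a decrease of $\lambda$ pushes atom $i$ into the support. For a nearly orthogonal dictionary, one expects $\p\approx\one$, so that each atom enters once. We will instead cancel $\p$ almost exactly. The weak couplings in $\M$ then govern the path.

Let $\C\in\R^{D\times D}$ be symmetric positive definite, and let $\c,\q\in\R^D$. For every $t\in\R$, the system
\begin{align}
\z'=\C\z-\q-t\c,\qquad\z\ge0,\quad\z'\ge0,\quad\langle\z,\z'\rangle=0 \label{eq:lcp}
\end{align}
has a unique solution, continuous in $t$. Indeed, these are the optimality conditions for minimizing $\frac12\z^T\C\z-\langle\q+t\c,\z\rangle$ over $\z\ge0$.

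\begin{defi}
The pair $(\C,\c)$ \emph{oscillates $J$ times} if there exist $\q$, an index $i$ and $-1\le t_0<\dots<t_J\le1$ such that the numbers $z_i(t_s)-z_i'(t_s)$, $0\le s\le J$, are nonzero and alternate in sign.
\end{defi}

Exchange $\z$ and $\z'$ in \eqref{eq:lcp}, and replace $(\q,t)$ by $(-\C^{-1}\q,-t)$. This shows that $(\C,\c)$ oscillates $J$ times if and only if $(\C^{-1},\C^{-1}\c)$ does. We may therefore work with either $(\N_\Sc,\v_\Sc)$ or $(\M,\p)$.

\begin{proposition}\label{prop:red}
Assume that $(\N_\Sc,\v_\Sc)$ oscillates $J$ times and that
\begin{align}
|\langle\a_j,\et_\Sc\rangle|<1\qquad\forall j\notin\Sc. \label{eq:fuchs}
\end{align}
Then there exists $\xs$ supported in $\Sc$ such that $\steps(\A,\A\xs)\ge J$.
\end{proposition}

Inequality \eqref{eq:fuchs} is Fuchs' condition \cite{Fuchs} for positive signs. It remains to exhibit oscillating pairs. We identify $\Wc$ with $\{1,\dots,L\}\times\{-1,1\}$ and define a symmetric matrix $\F$ and a vector $\f$ by
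\begin{align}
F_{(r+1,\sigma),(r,\sigma')}=F_{(r,\sigma'),(r+1,\sigma)}=-\sigma\quad(1\le r<L),\qquad f_{(1,\sigma)}=\sigma,
\end{align}
all other entries being zero.

\begin{lemma}\label{lem:fold}
Let $0<\epsilon\le1/100$. Assume that $\C$ is symmetric and that, for all $i\ne i'$,
\begin{align}
\tfrac12\le C_{ii}\le2,\qquad|C_{ii'}-\epsilon F_{ii'}|\le\epsilon^{3L},\qquad|c_i-\epsilon f_i|\le\epsilon^{3L}. \label{eq:tol}
\end{align}
Then $\C$ is positive definite and $(\C,\c)$ oscillates $2^{L-1}$ times.
\end{lemma}

Each pair of atoms folds the signal received from the previous pair, which doubles the number of oscillations. This is the iterated tent map used to prove depth separation for neural networks \cite{Tel}. The new point here is to control the feedback caused by the symmetry of $\C$. Proposition~\ref{prop:red} and Lemma~\ref{lem:fold} are proved in Appendix~\ref{app:suff}.

\section{Lower Bounds for Deterministic Dictionaries}\label{sec:det}

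As in \cite{CWX,HSIG}, we specify the dictionary through its Gram matrix, with an equiangular block. Let $|\Qc|=l=k-2L\ge3$, and let $(\beta,\gamma)$ be one of the two pairs
\begin{align}
\Bigl(\frac1{2l-1},\frac1{2l-1}\Bigr),\qquad\Bigl(0,\frac1l\Bigr). \label{eq:pairs}
\end{align}
In both cases, $1-(l-1)\beta=l\gamma$ and $\gamma\le1/3$. For $0<\epsilon\le1/100$, set $\b=\one-\epsilon\f$. Let $\G$ be the symmetric $k\times k$ matrix with unit diagonal and off-diagonal entries
\begin{align}
G_{jj'}=-\beta,\qquad G_{ij}=\gamma b_i,\qquad G_{ii'}=\epsilon F_{ii'}+\gamma b_ib_{i'}\qquad(i,i'\in\Wc,\ j,j'\in\Qc).
\end{align}
The block $\G_\Qc$ has eigenvalues $1+\beta$ and $l\gamma$, and $\G_\Qc^{-1}\one=\one/(l\gamma)$. Hence,
\begin{align}
\G_{\Wc\times\Qc}\G_\Qc^{-1}\one=\b,\qquad\G_{\Wc\times\Qc}\G_\Qc^{-1}\G_{\Qc\times\Wc}=\gamma\b\b^T.
\end{align}
The Schur complement of $\G_\Qc$ and the vector $\p$ are therefore
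\begin{align}
\M=\epsilon\F+\mathrm{diag}(1-\gamma b_i^2),\qquad\p=\epsilon\f.
\end{align}
This pair satisfies \eqref{eq:tol}. In particular, $\M$ is positive definite, and so is $\G$. We take $\A=\G^{1/2}$, which has unit-norm atoms. Condition \eqref{eq:fuchs} is void, so Lemma~\ref{lem:fold} and Proposition~\ref{prop:red} provide $\xs$ with $\steps(\A,\A\xs)\ge2^{L-1}$.

\begin{IEEEproof}\emph{(Theorem~\ref{th:coh})}
Use the first pair in \eqref{eq:pairs}. As $\epsilon\to0$, the coherence tends to $1/(2l-1)=1/(2k-4L-1)<\mu_0$.
\end{IEEEproof}

\begin{IEEEproof}\emph{(Theorem~\ref{th:rip}, lower bound)}
Use the second pair, with $L=\lfloor\delta^2k/16\rfloor$. Then $l\ge7k/8\ge14$ and $D/l\le\delta^2/7$. As $\epsilon\to0$, the limit of $\|\G-\I\|$ is at most $\sqrt{D/l}+D/l<\delta$.
\end{IEEEproof}

\section{Lower Bound for Gaussian Dictionaries}\label{sec:gauss}

We can no longer choose the inner products between atoms, but we can still choose the partial support $\Qc$. We select it in two stages. The first brings $\v_\Sc$ and the off-diagonal entries of $\N_\Sc$ close to zero. The second reaches the exponential precision required by \eqref{eq:tol}.

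Both stages rely on the following update. Given $\Sc\supset\Wc$ and $j\notin\Sc$, define
\begin{align}
\u_j=(\A_\Sc^\dag\a_j)_\Wc,\qquad\rho_j=\langle\a_j,\et_\Sc\rangle=\one^T\A_\Sc^\dag\a_j,\qquad\ta_j=\Pb_\Sc^\perp\a_j. \label{eq:data}
\end{align}
For $\Jc$ disjoint from $\Sc$, gather these quantities in $\U_\Jc$, $\rh_\Jc$ and $\tA_\Jc$. Let $\H_\Jc=(\tA_\Jc^T\tA_\Jc)^{-1}$ and $\h_\Jc=\H_\Jc(\one-\rh_\Jc)$. With $\X=\A_\Sc^\dag\A_\Jc$, we have
\begin{align*}
\G_{\Sc\cup\Jc}^{-1}=\begin{pmatrix}\G_\Sc^{-1}+\X\H_\Jc\X^T&-\X\H_\Jc\\-\H_\Jc\X^T&\H_\Jc\end{pmatrix},
\end{align*}
and therefore
\begin{align}
\N_{\Sc\cup\Jc}=\N_\Sc+\U_\Jc\H_\Jc\U_\Jc^T,\qquad
\v_{\Sc\cup\Jc}=\v_\Sc-\U_\Jc\h_\Jc,\qquad
\et_{\Sc\cup\Jc}=\et_\Sc+\tA_\Jc\h_\Jc. \label{eq:update}
\end{align}
All sets considered below have fewer than $m$ elements, so the inverses exist almost surely. If $\a_j$ is Gaussian and independent of $\A_\Sc$, then, given $\A_\Sc$, the pair $(\u_j,\rho_j)$ is Gaussian and independent of $\ta_j$.

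We will repeatedly use the following bound \cite{DS}. The singular values of a $d_1\times d_2$ matrix with independent standard Gaussian entries, $d_1\ge d_2$, satisfy
\begin{align}
\sqrt{d_1}-\sqrt{d_2}-s\le\sigma_{\min}\le\sigma_{\max}\le\sqrt{d_1}+\sqrt{d_2}+s \label{eq:DS}
\end{align}
with probability at least $1-2e^{-s^2/2}$.

We may assume that $D$ exceeds any given absolute constant, since Theorem~\ref{th:gauss} is otherwise void. The phrase ``with high probability'' will mean with probability $1-O(1/D)$. Set
\begin{align}
k_1=\lceil D^2\sqrt m\rceil,\qquad T=D^{13},\qquad K=D^3,\qquad R=TK,\qquad\zeta=e^{-2D^2}.
\end{align}
Let $\Wc$ index the first $D$ atoms, $\Pi_1$ the next $k_1$ atoms, and $\Pi_2$ the next $R$ atoms. This is possible because $n\ge m\ge D^{40}$. The first stage is described by the next lemma.

\begin{lemma}\label{lem:coarse}
One can select $\Qc_0\subset\Pi_1$, as a function of $\A_\Wc$ and $(\A_\Wc^\dag\a_j)_{j\in\Pi_1}$ only, so that the following holds with high probability. The quantities $\N_0$, $\v_0$, $\et_0$ associated with $\Sc_0=\Wc\cup\Qc_0$ satisfy
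\begin{gather}
(\N_0)_{ii'}=O(D^4/m)\quad(i\ne i'),\qquad(\N_0)_{ii}=1+O(D^2/\sqrt m), \label{eq:c1}\\
\|\v_0\|_\infty=O(D^4/\sqrt m),\qquad1\le\|\et_0\|^2=O(D^2\sqrt m). \label{eq:c2}
\end{gather}
Moreover, $|\one^T\A_\Wc^\dag\a_j|\le1/2$ for all $j\in\Pi_1$.
\end{lemma}

For the second stage, we split $\Pi_2$ into $T$ groups of $K$ indices. A \emph{transversal} is a set containing exactly one index from each group.

\begin{lemma}\label{lem:fine}
For each transversal $\Jc$, let a symmetric matrix $\H_\Jc\in\R^{T\times T}$ and a vector $\h_\Jc\in\R^T$ be fixed, with
\begin{align}
\|\H_\Jc-\I\|\le D^{-3},\qquad\|\h_\Jc-\one\|\le D^{-3}\sqrt T. \label{eq:Hh}
\end{align}
Let $\tau_i$ and $\tau_{ii'}$, $1\le i'<i\le D$, be fixed numbers of modulus at most $D^5$. Let $\Ga\in\R^{D\times R}$ have independent standard Gaussian entries, with columns indexed by $\Pi_2$. With high probability, some transversal $\Jc$ satisfies
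\begin{align}
|(\Ga_\Jc\h_\Jc)_i-\tau_i|\le\zeta\quad\forall i,\qquad
|(\Ga_\Jc\H_\Jc\Ga_\Jc^T)_{ii'}-\tau_{ii'}|\le\zeta\quad\forall i'<i. \label{eq:hit}
\end{align}
\end{lemma}

This is a nonlinear version of a random subset-sum problem. We treat it by the second moment method, as was done for linear problems in \cite{KKLO,Cos}. Both lemmas are proved in Appendix~\ref{app:gauss}, and they combine as follows.

\begin{IEEEproof}\emph{(Theorem~\ref{th:gauss})}
Condition on an outcome of the first stage satisfying Lemma~\ref{lem:coarse}. For $j\in\Pi_2$, define $\u_j$, $\rho_j$ and $\ta_j$ by \eqref{eq:data} with $\Sc=\Sc_0$.

\emph{Size estimates.} The variance of $\rho_j$ is $\|\et_0\|^2/m$. The $\ta_j$ are independent isotropic Gaussian vectors in a space of dimension $m-|\Sc_0|$. By the Gaussian tail bound and \eqref{eq:DS} with $s=D$, we have with high probability
\begin{align}
\max_{j\in\Pi_2}|\rho_j|=O(D^2m^{-1/4})=O(D^{-8}),\qquad
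\|\tA_{\Pi_2}^T\tA_{\Pi_2}-\I\|=O\Bigl(\frac{\sqrt R}{\sqrt m}+\frac{k_1}m\Bigr)=O(D^{-12}). \label{eq:size}
\end{align}
This implies \eqref{eq:Hh} for all transversals. Furthermore, $\Ex\|\U_{\Pi_2}\|_F^2=R\,\mathrm{tr}(\N_0)/m=O(D^{-23})$. Hence, $\|\U_{\Pi_2}\|^2\le1/4$ with high probability.

\emph{Choice of the support.} The vectors $\sqrt m\,(\u_j,\rho_j/\|\et_0\|)$, $j\in\Pi_2$, are independent centered Gaussian vectors with covariance
\begin{align*}
\Si=\begin{pmatrix}\N_0&\v_0/\|\et_0\|\\\v_0^T/\|\et_0\|&1\end{pmatrix}.
\end{align*}
By \eqref{eq:c1}--\eqref{eq:c2}, $\|\Si-\I\|_F^2=O(D^9/m)$. The Kullback--Leibler divergence between their joint law and the standard Gaussian law is thus $O(RD^9/m)=O(D^{-15})$. By Pinsker's inequality, we change the probability of any event by $O(D^{-7})$ if we treat $\Ga=\sqrt m\,\U_{\Pi_2}$ as a standard Gaussian matrix independent of $(\rho_j,\ta_j)_{j\in\Pi_2}$.

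We apply Lemma~\ref{lem:fine}, conditionally on the latter variables, with
\begin{align*}
\tau_{ii'}=F_{ii'}-m(\N_0)_{ii'},\qquad\tau_i=\sqrt m\,\bigl((\v_0)_i-f_i/m\bigr).
\end{align*}
These numbers are $O(D^4)$. With high probability, some transversal satisfies \eqref{eq:hit}. Let $\Jc$ be the first one in a fixed ordering, and let $\Sc=\Sc_0\cup\Jc$. By \eqref{eq:update},
\begin{align*}
|(\N_\Sc)_{ii'}-F_{ii'}/m|\le\zeta\quad(i\ne i'),\qquad\|\v_\Sc-\f/m\|_\infty\le\zeta,\qquad\tfrac12\le(\N_\Sc)_{ii}\le2.
\end{align*}
Since $\ln m\le D$, we have $\zeta\le m^{-3L}$. Lemma~\ref{lem:fold} applies with $\epsilon=1/m$, so $(\N_\Sc,\v_\Sc)$ oscillates $2^{L-1}$ times.

\emph{The other atoms.} It remains to check \eqref{eq:fuchs}. If $j\in\Pi_2\setminus\Jc$, then \eqref{eq:update} and \eqref{eq:size} give
\begin{align*}
\langle\a_j,\et_\Sc\rangle=\rho_j+\langle\ta_j,\tA_\Jc\h_\Jc\rangle=O(D^{-8})+O(D^{-12}\sqrt T),
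\end{align*}
which has modulus less than one. If $j\in\Pi_1\setminus\Qc_0$, then $\A_\Wc^T\et_\Sc=\one$ gives
\begin{align*}
\langle\a_j,\et_\Sc\rangle=\one^T\A_\Wc^\dag\a_j+\langle\Pb_\Wc^\perp\a_j,\et_\Sc\rangle,
\end{align*}
and the first term has modulus at most $1/2$.

The construction of $\Sc$ and $\et_\Sc$ only involves $\A_\Wc$, $(\A_\Wc^\dag\a_j)_{j\in\Pi_1}$, $\A_{\Qc_0}$ and $\A_{\Pi_2}$. Given these data, the second term is centered Gaussian with variance at most $\|\et_\Sc\|^2/m$. The same is true of $\langle\a_j,\et_\Sc\rangle$ for $j\notin\Wc\cup\Pi_1\cup\Pi_2$. Now, $\|\et_\Sc\|^2=\|\et_0\|^2+O(T)=O(D^2\sqrt m)$, so these variances are $O(D^{-18})$. Since $n\le e^D$, a union bound shows that all these Gaussian variables have modulus less than $1/2$ with high probability.

Proposition~\ref{prop:red} concludes the proof, since $|\Sc|\le D+k_1+T\le2D^2\sqrt m$.
\end{IEEEproof}

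\section{Upper Bound under Restricted Isometry}\label{sec:upper}

The bound \eqref{eq:upper} follows from the fact that the signed supports along the path are almost nested. We denote by $\Lambda(\lambda)$ the set of pairs $(j,\mathrm{sign}\,x_j(\lambda))$ with $x_j(\lambda)\ne0$.

\begin{lemma}\label{lem:nested}
Assume that $\delta_{3k}\le\delta\le1/4$ and that $\y=\A\xs$ with $\xs$ $k$-sparse. Then \eqref{eq:lasso} has a unique solution for every $\lambda>0$, and $|\Lambda(\lambda)|\le2k$. Moreover,
\begin{align}
|\Lambda(\lambda)\setminus\Lambda(\lambda')|\le4\delta^2k\qquad\text{whenever }\lambda>\lambda'>0. \label{eq:nested}
\end{align}
\end{lemma}

Bounds on the size of the Lasso support of this kind go back to \cite{ZH}. We give a complete proof of the lemma in Appendix~\ref{app:upper}.

\begin{IEEEproof}\emph{(Theorem~\ref{th:rip}, upper bound)}
For a given signed support, \eqref{eq:kkt} determines $\x$ as an affine function of $\lambda$, and is satisfied on an interval of values of $\lambda$. Distinct affine pieces thus have distinct signed supports. It suffices to count the nonempty ones.

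Let $\Delta=\lfloor4\delta^2k\rfloor$. By \eqref{eq:nested}, two signed supports of equal cardinality differ by at most $\Delta$ deletions and as many insertions. There are therefore at most $(2n+1)^{2\Delta}$ of them for each cardinality in $\{1,\dots,2k\}$.
\end{IEEEproof}

\section{Conclusions}

The conditions which guarantee recovery by Basis Pursuit do not guarantee that the homotopy method runs in polynomial time. Short paths are ensured for $\mu<1/(2k-1)$, for $\delta_{3k}$ below a multiple of $1/\sqrt k$, and for Gaussian dictionaries up to $k\approx\sqrt m$. The first threshold is sharp up to a factor $1+o(1)$, and the other two up to logarithmic factors.

Some gaps remain. The exponents in \eqref{eq:upper} and \eqref{eq:lower} differ by a factor $\ln n$. For Gaussian dictionaries, the exponent is at least of order $(k^2/m)^{1/4}$ in the range covered by Theorem~\ref{th:gauss}, and at most of order $(k^2/m)\ln^2n$ up to an additive $\ln k$. We have not determined its true order. The constant $40$ in Theorem~\ref{th:gauss} is not optimized, and the result is asymptotic.

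Finally, our hard vectors depend on the dictionary, and their breakpoints lie in a very short interval of values of $\lambda$. The results are thus compatible with the good behavior observed for typical signals \cite{DT}, and with the polynomial bounds known for approximate paths \cite{MY}.

\appendices

\section{Proof of the Results of Section~\ref{sec:suff}}\label{app:suff}

\begin{IEEEproof}\emph{(Proposition~\ref{prop:red})}
Let $\q$, $i$ and $t_0,\dots,t_J$ witness the oscillation, and let $(\z(t),\z'(t))$ solve \eqref{eq:lcp} with $(\C,\c)=(\N_\Sc,\v_\Sc)$. For a small $\kappa>0$, define $\xs$, supported in $\Sc$, by
\begin{align*}
\xs_\Wc=\v_\Sc-\kappa\q,\qquad\xs_\Qc=(\G_\Sc^{-1}\one)_\Qc+\one.
\end{align*}
For $t\in[-1,1]$, let $\lambda=1+\kappa t$. Let $\w\in\R^\Sc$ equal $\kappa\z(t)$ on $\Wc$ and zero on $\Qc$. Consider the vector $\x$ supported in $\Sc$ with
\begin{align*}
\x_\Sc=\xs_\Sc-\G_\Sc^{-1}(\lambda\one-\w).
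\end{align*}
Then $\x_\Wc=\kappa(\N_\Sc\z-\q-t\v_\Sc)=\kappa\z'(t)$. As $\kappa\to0$, uniformly in $t$, $\x_\Qc$ tends to $\one$ and the residual $\y-\A\x=\A_\Sc\G_\Sc^{-1}(\lambda\one-\w)$ tends to $\et_\Sc$.

Take $\kappa$ small enough. Then $\x\ge0$. The correlations of the residual with the atoms of $\Sc$ are the entries of $\lambda\one-\w$. They lie in $(0,\lambda]$ and equal $\lambda$ on the support of $\x$. By \eqref{eq:fuchs}, the other correlations have modulus less than $\lambda$. Hence, $\x$ is the unique solution of \eqref{eq:lasso}.

On each interval $[t_{s-1},t_s]$, the function $z_i'$ is positive at one end. At the other end $z_i>0$, so $z_i'$ vanishes in a neighborhood of that end. Therefore, $x_i=\kappa z_i'$ has a breakpoint inside each of the $J$ intervals.
\end{IEEEproof}

\begin{IEEEproof}\emph{(Lemma~\ref{lem:fold})}
Each row of $\F$ has at most four nonzero entries. By Gershgorin's theorem, the eigenvalues of $\C$ are at least $1/2-4\epsilon-D\epsilon^{3L}\ge1/4$. Set
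\begin{align*}
\kappa_r=\epsilon^r/8^{r-1},\qquad q_{(1,\sigma)}=0,\qquad q_{(r,\sigma)}=-2\sigma\kappa_r\quad(r\ge2).
\end{align*}
For $|t|\le1$, we have $\|\q+t\c\|\le1/4$. Since $\z^T\C\z=\langle\z,\q+t\c\rangle$, it follows that $\|\z\|\le1$, and so $\|\z\|_1\le D$.

Define the continuous functions of $t$
\begin{align*}
Z_r=\frac{z_{(r,1)}+z_{(r,-1)}}{\kappa_r},\qquad Z_{L+1}=0,\qquad\xi_1=t,\qquad\xi_{r+1}=8Z_r-2.
\end{align*}
Let $\pi_i=q_i+tc_i-\sum_{i'\ne i}C_{ii'}z_{i'}$. By \eqref{eq:lcp}, $\pi_i=C_{ii}z_i-z_i'$. Thus, $z_i=(\pi_i)_+/C_{ii}$, and $z_i-z_i'$ has the sign of $\pi_i$.

For $i=(r,\sigma)$, we split $\pi_i$ into three parts. The term $q_i$ and the nominal input from layer $r-1$ (from $t$ if $r=1$) add up to $\sigma\kappa_r\xi_r$. The nominal input from layer $r+1$ has modulus at most $\epsilon\kappa_{r+1}Z_{r+1}$. The deviations allowed by \eqref{eq:tol} contribute at most $(1+D)\epsilon^{3L}\le\kappa_L/200$. Hence,
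\begin{align}
\Bigl|\frac{\pi_{(r,\sigma)}}{\kappa_r}-\sigma\xi_r\Bigr|\le E_r,\qquad E_r=\frac{\epsilon^2}8Z_{r+1}+\frac1{200}. \label{eq:pi}
\end{align}
Since $1/2\le C_{ii}\le2$, this gives
\begin{align}
\tfrac12(|\xi_r|-E_r)\le Z_r\le2|\xi_r|+4E_r. \label{eq:Z}
\end{align}

We claim that $E_r\le(1+Z_r)/100$ for all $r$. This is clear for $r=L$. If it holds for $r+1$, then \eqref{eq:Z} yields
\begin{align*}
Z_{r+1}\le16Z_r+4+(1+Z_{r+1})/25,
\end{align*}
so that $Z_{r+1}\le17(1+Z_r)$. The claim for $r$ follows because $\epsilon^2\le10^{-4}$.

Inserting the claim in \eqref{eq:Z}, we obtain for $r<L$
\begin{align*}
\xi_r=0\ \Rightarrow\ Z_r\le1/24\ \Rightarrow\ \xi_{r+1}\le-1,\qquad\quad
|\xi_r|\ge1\ \Rightarrow\ Z_r\ge0.49\ \Rightarrow\ \xi_{r+1}\ge1.
\end{align*}
Suppose that $\xi_r$ takes values of modulus at least one, with alternating signs, at $J+1$ successive points. Then $\xi_{r+1}\ge1$ at these points. Between any two consecutive ones, $\xi_r$ has a zero, where $\xi_{r+1}\le-1$. Hence, $\xi_{r+1}$ has the same property with $2J$ in place of $J$. The property holds for $\xi_1$ with $J=1$, and thus for $\xi_L$ with $J=2^{L-1}$. By \eqref{eq:pi}, $\pi_{(L,1)}$ has the sign of $\xi_L$ at the corresponding points.
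\end{IEEEproof}

\section{Proof of the Results of Section~\ref{sec:gauss}}\label{app:gauss}

Throughout this appendix, $d=D(D+1)/2\le D^2$.

\begin{IEEEproof}\emph{(Lemma~\ref{lem:coarse})}
We use the notation \eqref{eq:data} with $\Sc=\Wc$. Thus, $\u_j=\A_\Wc^\dag\a_j$, $\rho_j=\one^T\u_j$, $\N_\Wc=\G_\Wc^{-1}$ and $\v_\Wc=\G_\Wc^{-1}\one$. The vectors $\g_j=\sqrt m\,\G_\Wc^{1/2}\u_j$, $j\in\Pi_1$, are independent standard Gaussian vectors in $\R^D$, independent of $\A_\Wc$. Let $\Ga$ be the matrix with these columns.

By \eqref{eq:DS}, the Gaussian tail bound and $\ln m\le D$, we have with high probability
\begin{align}
\|\G_\Wc-\I\|=O(D/\sqrt m),\qquad\|\Ga\|\le2\sqrt{k_1},\qquad\max_{j\in\Pi_1}\|\g_j\|_\infty\le D. \label{eq:basic}
\end{align}
In particular, $\|\U_{\Pi_1}\|^2=O(D^2/\sqrt m)$. It follows that $\|\rh_{\Pi_1}\|\le\sqrt D\,\|\U_{\Pi_1}\|\le1/2$, which is the last assertion of the lemma.

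\emph{Selection of $\Qc_0$.} Let $\phi_j\in\R^d$ collect the products $g_{ji}g_{ji'}$, $i'<i$, and the entries $g_{ji}$. This vector is centered, with identity covariance. For a unit vector $\omega$, the variable $Y=\langle\omega,\phi_j\rangle$ is a Gaussian polynomial of degree at most two. Hypercontractivity gives $\Ex Y^4\le81$ \cite[Ch.~5]{Jan}. By H\"older's inequality, $\Ex|Y|\ge1/9$, and so $\Ex Y_+\ge1/18$. The symmetrization and contraction inequalities \cite[Lemma~6.3 and Theorem~4.12]{LT} give
\begin{align*}
\Ex\sup_{\|\omega\|=1}\Bigl|\sum_{j\in\Pi_1}\bigl(\langle\omega,\phi_j\rangle_+-\Ex\langle\omega,\phi_j\rangle_+\bigr)\Bigr|\le4\sqrt{k_1d}.
\end{align*}
By Markov's inequality, with probability $1-O(m^{-1/4})$, we have $\sum_j\langle\omega,\phi_j\rangle_+\ge k_1/36$ for all unit $\omega$. The left-hand side is the support function of the convex set $\{\sum_js_j\phi_j:0\le s_j\le1\}$. This set therefore contains the centered ball of radius $k_1/36$.

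Let $\psi\in\R^d$ have entries $-m(\G_\Wc^{-1})_{ii'}$ in the product coordinates and $\sqrt m$ in the others. By \eqref{eq:basic}, $\|\psi\|=O(D^{3/2}\sqrt m)$, which is less than $k_1/36$. Hence, the polytope $\{s\in[0,1]^{\Pi_1}:\sum_js_j\phi_j=\psi\}$ is nonempty. Each of its vertices has at most $d$ fractional coordinates. Rounding these down, as in \cite{BF}, yields a set $\Qc_0$ such that
\begin{align}
\Bigl\|\sum_{j\in\Qc_0}\phi_j-\psi\Bigr\|_\infty\le dD^2\le D^4. \label{eq:round}
\end{align}
We take the first set satisfying \eqref{eq:round} in a fixed ordering. We write $\U$, $\rh$ and $\H$ for the quantities indexed by $\Qc_0$.

We have $\U=\G_\Wc^{-1/2}\Ga_{\Qc_0}/\sqrt m$ and $\|\G_\Wc^{-1/2}-\I\|=O(D/\sqrt m)$. Thus, $\|\U\U^T-\Ga_{\Qc_0}\Ga_{\Qc_0}^T/m\|=O(D^3/m)$. Moreover, $\|\U\rh\|=O(D/m^{1/4})\cdot O(D^{3/2}/m^{1/4})=O(D^{5/2}/\sqrt m)$ and $\|\v_\Wc-\one\|=O(D^{3/2}/\sqrt m)$. Together with \eqref{eq:round}, these estimates give
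\begin{align}
(\N_\Wc+\U\U^T)_{ii'}=O(D^4/m)\quad(i\ne i'),\qquad\|\v_\Wc-\U(\one-\rh)\|_\infty=O(D^4/\sqrt m). \label{eq:first}
\end{align}

\emph{Effect of $\H$.} Condition on $\A_\Wc$ and on all $\u_j$, $j\in\Pi_1$, which fixes $\Qc_0$. The $\ta_j$ remain independent isotropic Gaussian vectors in a space of dimension $m-D$. For a fixed unit vector $\al$, the variable $m/(\al^T\H\al)$ is chi-square with $m-D-|\Qc_0|+1$ degrees of freedom. Indeed, by rotational invariance we may take $\al$ to be a coordinate vector, and $1/H_{jj}$ is the squared distance from $\ta_j$ to the span of the other columns.

This chi-square variable differs from its mean by more than $D\sqrt m$ with probability $e^{-\Omega(D^2)}$. Outside this event, $\al^T\H\al=1+O(D^2/\sqrt m)$. By polarization and a union bound, with high probability,
\begin{align*}
|\al^T(\H-\I)\al'|=O(D^2/\sqrt m)\,\|\al\|\,\|\al'\|
\end{align*}
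whenever $\al$ and $\al'$ are rows of $\U$ or the vector $\one-\rh$. The rows of $\U$ have squared norm $O(D^2/\sqrt m)$, and $\|\one-\rh\|^2=O(D^2\sqrt m)$. Therefore, inserting $\H$ in \eqref{eq:first} adds errors $O(D^4/m)$ and $O(D^4/\sqrt m)$, respectively.

By \eqref{eq:update}, this proves the bounds on $\v_0$ and on the off-diagonal entries of $\N_0$. The diagonal entries equal $1+O(D/\sqrt m)+O(D^2/\sqrt m)$. Finally,
\begin{align*}
\|\et_0\|^2=\one^T\G_\Wc^{-1}\one+(\one-\rh)^T\H(\one-\rh),
\end{align*}
where the first term lies in $[D/2,2D]$ and the second is nonnegative and $O(D^2\sqrt m)$.
\end{IEEEproof}

\begin{IEEEproof}\emph{(Lemma~\ref{lem:fine})}
Let $\ga_1,\dots,\ga_D\in\R^R$ be the rows of $\Ga$, and let $\ga_0=\one$. Set
\begin{align*}
\theta=D^{-3},\qquad\nu=\frac{2\zeta}{\sqrt{2\pi T}},\qquad V=\nu^d,
\end{align*}
and note that $V\ge e^{-3D^4}$.

\emph{Regular sets.} We call a set $\Ic\subset\Pi_2$ with $|\Ic|\le T$ \emph{$i$-regular} if the Gram matrix of the restrictions of $\ga_0,\dots,\ga_{i-1}$ to $\Ic$ is within $\theta T/D$ of $|\Ic|\,\I$ in every entry. The deviation is then at most $\theta T$ in spectral norm. This property only depends on $\ga_1,\dots,\ga_{i-1}$, and $D$-regularity implies $i$-regularity for all $i\le D$. By Bernstein's inequality, a given set fails to be $D$-regular with probability at most
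\begin{align*}
2D^2e^{-\Omega(\theta^2T/D^2)}=2D^2e^{-\Omega(D^5)}\le V^3.
\end{align*}

\emph{Conditional laws.} Let $\B_{\Jc,i}\in\R^{R\times i}$ vanish outside the rows indexed by $\Jc$. On these rows, let its columns be
\begin{align*}
\frac{\h_\Jc}{\sqrt T},\quad\frac{\H_\Jc(\ga_1)_\Jc}{\sqrt T},\quad\dots,\quad\frac{\H_\Jc(\ga_{i-1})_\Jc}{\sqrt T}.
\end{align*}
The event $\mathcal E(\Jc)$ that \eqref{eq:hit} holds is the intersection of $D$ events $\mathcal E_i(\Jc)$. The event $\mathcal E_i(\Jc)$ states that $\B_{\Jc,i}^T\ga_i$ lies in a prescribed cube of $\R^i$ with side $2\zeta/\sqrt T$. The points of this cube have squared norm at most $4iD^{10}/T=4i\theta$.

Given $\ga_1,\dots,\ga_{i-1}$, the vectors $\B_{\Jc,i}^T\ga_i$ and $\B_{\Jc',i}^T\ga_i$ are jointly Gaussian and centered. Their covariance $\Si$ is the Gram matrix of $[\B_{\Jc,i},\B_{\Jc',i}]$. If $\Jc$ is $i$-regular, then \eqref{eq:Hh} shows that replacing $(\H_\Jc,\h_\Jc)$ by $(\I,\one)$ changes $\B_{\Jc,i}$ by $O(\theta)$ in norm. Hence,
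\begin{align}
\|\B_{\Jc,i}^T\B_{\Jc,i}-\I\|=O(\theta). \label{eq:cov1}
\end{align}
If $\Jc$, $\Jc'$ and $\Jc\cap\Jc'$ are all $i$-regular, the same argument gives
\begin{align}
\|\Si-\I\|\le o/T+O(\theta),\qquad o=|\Jc\cap\Jc'|. \label{eq:cov2}
\end{align}

\emph{First moment.} When $\Jc$ is $i$-regular, \eqref{eq:cov1} and the formula for the Gaussian density show that $\mathcal E_i(\Jc)$ has conditional probability $\nu^ie^{O(i\theta)}$, both as an upper and as a lower bound. We condition successively on $i=1,\dots,D$. The failure of regularity costs at most $V^3$ at each step. Since $\sum_ii=d$ and $d\theta\le1/D$, we obtain
\begin{align}
\Pr(\mathcal E(\Jc))=(1+O(1/D))\,V. \label{eq:mom1}
\end{align}

\emph{Second moment.} Suppose that $o\le T/2$, and let $\beta\le3/4$ denote the right-hand side of \eqref{eq:cov2}. When \eqref{eq:cov2} holds, the joint conditional density is at most $(2\pi)^{-i}(1-\beta)^{-i}\le(2\pi)^{-i}e^{2i\beta}$. Successive conditioning gives
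\begin{align*}
\Pr(\mathcal E(\Jc)\cap\mathcal E(\Jc'))\le V^2e^{2d\beta}+3V^3\le(1+O(1/D))\,V^2e^{2D^2o/T}.
\end{align*}
If $o>T/2$, we simply bound this probability by $2V$, using \eqref{eq:mom1}.

For two independent uniform transversals, $o$ is binomial with parameters $T$ and $1/K$. Therefore,
\begin{align*}
\Ex\,e^{2D^2o/T}=\Bigl(1+\frac{e^{2D^2/T}-1}K\Bigr)^T\le e^{4/D},\qquad
\Pr(o>T/2)\le2^TK^{-T/2}\le2^{-T}\le V^2.
\end{align*}
Let $X$ be the fraction of transversals for which $\mathcal E(\Jc)$ occurs. The bounds above give $\Ex X=(1+O(1/D))V$ and $\Ex X^2\le(1+O(1/D))V^2$. We conclude that $\Pr(X>0)\ge(\Ex X)^2/\Ex X^2\ge1-O(1/D)$.
\end{IEEEproof}

\section{Proof of the Results of Section~\ref{sec:upper}}\label{app:upper}

\begin{IEEEproof}\emph{(Lemma~\ref{lem:nested})}
Let $\Qc^\star$ be the support of $\xs$, and fix $\lambda>0$. Consider a set $\Tc\supset\Qc^\star$ with $|\Tc|\le2k+1$, and let $\x$ solve \eqref{eq:lasso} among the vectors supported in $\Tc$. Put $\e=(\xs-\x)_\Tc$. The correlations of the residual with the atoms of $\Tc$ form the vector $\c=\G_\Tc\e$. Since $\|\c\|_\infty\le\lambda$, we have $\|\e\|\le\lambda\sqrt{|\Tc|}/(1-\delta)$.

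If $j\in\Tc\setminus\Qc^\star$ and $|c_j|=\lambda$, then $e_jc_j\le0$, so that $|c_j-e_j|\ge\lambda$. The number of such indices is thus at most
\begin{align}
\frac{\|(\G_\Tc-\I)\e\|^2}{\lambda^2}\le\frac{\delta^2(2k+1)}{(1-\delta)^2}\le k. \label{eq:count}
\end{align}

Among all these sets $\Tc$, choose one with the smallest optimal value, and let $\x$ be the corresponding solution. By \eqref{eq:count}, the union of $\Qc^\star$ and the support of $\x$ has at most $2k$ elements. Hence, $\x$ remains optimal when any single index is added to this union. It therefore satisfies \eqref{eq:kkt} and solves the unrestricted problem.

Suppose that more than $k$ indices outside $\Qc^\star$ have correlation $\pm\lambda$. Adding $k+1$ of them to $\Qc^\star$, including those in the support of $\x$, contradicts \eqref{eq:count}. So at most $2k$ atoms have correlation $\pm\lambda$. They are linearly independent, and the solution is unique.

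On an affine piece with support $\Qc$ and sign vector $\mathbf s$, the derivative of $\x_\Qc(\lambda)$ is $-\G_\Qc^{-1}\mathbf s$. Thus, for $\lambda>\lambda'$,
\begin{align*}
\|\x(\lambda)-\x(\lambda')\|\le(\lambda-\lambda')\sqrt{2k}/(1-\delta).
\end{align*}
Let $\z(\lambda)=\x(\lambda)+\A^T(\y-\A\x(\lambda))$, and let $\Tc$ be the union of the supports at $\lambda$ and $\lambda'$. Then $|\Tc|\le3k$ and
\begin{align*}
(\z(\lambda)-\z(\lambda'))_\Tc=(\I-\G_\Tc)(\x(\lambda)-\x(\lambda'))_\Tc.
\end{align*}
If $(j,\sigma)\in\Lambda(\lambda)\setminus\Lambda(\lambda')$, then \eqref{eq:kkt} gives $\sigma z_j(\lambda)>\lambda$ and $\sigma z_j(\lambda')\le\lambda'$. Hence, $|z_j(\lambda)-z_j(\lambda')|>\lambda-\lambda'$. There are at most $2\delta^2k/(1-\delta)^2\le4\delta^2k$ such indices.
\end{IEEEproof}

\end{document}
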